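# Recurrence in periodic zero-sum games from a single invariant measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiez, Sim, Skoulakis, Piliouras and Ratliff showed that follow-the-regularized-leader (FTRL) is Poincaré recurrent in periodic zero-sum polymatrix games with a common interior equilibrium. We give a short, self-contained proof. After centering at the equilibrium, the dynamics read $\dot z=S(t)\nabla H(z)$ with $S(t)$ skew-symmetric. The measure $e^{-H}dz$ is finite because the equilibrium is interior, and it is invariant because mixed partial derivatives commute. Recurrence follows. The proof needs no constant of motion, no bounded-orbit lemma and no structure theorem for polymatrix games.

## 1. The theorem

Each of finitely many players $i$ has a simplex $X_i\subset\mathbb R^{n_i}$ of mixed strategies. Put $X=\prod_iX_i\subset\mathbb R^n$. Let $M(t)$ be the block matrix whose $(i,j)$ block is the payoff matrix $A^{ij}(t)$ if $(i,j)$ is an edge of the game, and zero otherwise. Player $i$ receives $\langle x_i,(M(t)x)_i\rangle$.

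A *periodic zero-sum polymatrix game* [1, Definition 2] satisfies three conditions:

* $M(t+T)=M(t)$ for some $T>0$ and all $t\ge0$.
* $\langle x,M(t)x\rangle=0$ for all $x\in X$ and all $t$. The individual edge games need not be zero-sum.
* Some fully mixed $x^*\in X$ is a Nash equilibrium for every $t$.

We take $M$ to be locally integrable. This is the Carathéodory condition under which the dynamics are defined in [1, §3.1].

Each player has a continuous, strictly convex regularizer $h_i:X_i\to\mathbb R$. Write $h(x)=\sum_ih_i(x_i)$. The FTRL dynamics are

$$
y(t)=y(0)+\int_0^tM(s)x(s)\,ds,\qquad x(t)=Q(y(t)),\qquad
Q(y)=\operatorname*{argmax}_{x\in X}\{\langle y,x\rangle-h(x)\}. \tag{1}
$$

Call a solution *recurrent* if $x(k_jT)\to x(0)$ for some integers $k_j\to\infty$.

**Theorem.** *Consider any periodic zero-sum polymatrix game and any regularizers as above.*

**(a)** *Whenever (1) defines a flow, meaning that its solutions are unique, the flow is Poincaré recurrent: the solution from Lebesgue-almost every $y(0)$ is recurrent.*

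**(b)** *Even without uniqueness, there is a recurrent solution from almost every $y(0)$.*

Part (a) is the main theorem of [1] (Theorem 2 there). Uniqueness is part of the setting of that paper, where recurrence is defined for flows [1, §3]. Section 3 contains the whole proof of (a).

Section 4 proves the companion result on gradient descent-ascent [1, Theorem 1]. Part (b) is a supplement, proved in the appendix and not used elsewhere.

## 2. Previous proofs and what is new

For static zero-sum games, recurrence is due to Piliouras and Shamma [2] for replicator dynamics, and to Mertikopoulos, Papadimitriou and Piliouras [3] for FTRL. The only proof of the periodic theorem that I know is the one in [1]. It has four steps.

1. The dynamics of the score differences preserve volume.
2. The Fenchel coupling with $x^*$ is a constant of motion. This is the long step. It converts the game to a pairwise constant-sum game and back, using three lemmas of Cai and Daskalakis [4].
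3. The orbits are therefore bounded, by [3, Lemma D.2].
4. Poincaré's theorem applies to the period map.

The related results for static games [5, 6, 7], including the later theorem on harmonic games [7], use the same scheme of volume preservation, a constant of motion and bounded orbits.

The proof below makes two changes.

* **Centering replaces the Cai–Daskalakis reduction.** On the tangent space of $X$, the payoff operator of any zero-sum polymatrix game is already skew-symmetric. One sees this by reading off one coefficient of a quadratic polynomial.
* **One finite invariant measure replaces steps 1–3.** Its invariance is the one-line identity (4), and its finiteness is the one-line inequality (3). The dynamics do still preserve volume and energy, but neither fact has to be established.

The proof also uses no smoothness of the $h_i$, which [1] assumes on every face. The divergence computation in [1] differentiates $Q$, but $Q$ is not $C^1$ for the Euclidean regularizer. It is not even Lipschitz for the admissible regularizer $h_i(p,1-p)=(p-\frac12)^4$. One paragraph of approximation covers all such cases here.

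**Credit.** Hamiltonian descriptions of zero-sum learning appear in [8, 9, 10]. Wibisono, Tao and Piliouras [11] write static two-player mirror descent as a skew-gradient flow. Their energy is uncentered, and on simplices its $e^{-H}$ is not integrable. Invariance of a Gibbs measure under a skew-gradient field is classical. It underlies Kerner's ensembles for Volterra systems [12] and nonreversible sampling [13]. What is new, to my knowledge, is the use of the centered Gibbs measure to prove this theorem.

## 3. Proof of part (a)

### Step 1. Center at the equilibrium

Let $W=\{w\in\mathbb R^n:\sum_\alpha w_{i\alpha}=0\text{ for all }i\}$, and let $P$ be the orthogonal projection onto $W$. Since $x^*$ is fully mixed, the set $X-x^*\subset W$ contains a closed ball of $W$ about $0$, of some radius $r>0$. Define

$$
S(t)=PM(t)|_W,\qquad H(z)=\max_{x\in X}\{\langle z,x-x^*\rangle-h(x)\}\quad(z\in W).
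$$

*The operator $S(t)$ is skew-symmetric.* For $w\in W$, the polynomial $s\mapsto\langle x^*+sw,M(t)(x^*+sw)\rangle$ vanishes for small $s$, because the game is zero-sum. So its $s^2$ coefficient, $\langle w,S(t)w\rangle$, is zero.

*The gradient of $H$ is $Q-x^*$.* The maximum defining $H(z)$ is attained only at $Q(z)$. If $z_k\to z$, every limit point of $Q(z_k)$ attains this maximum, so $Q$ is continuous. Testing each of two maxima with the other's maximizer gives

$$
\langle w,Q(z)-x^*\rangle\le H(z+w)-H(z)\le\langle w,Q(z+w)-x^*\rangle .
$$

Hence $H$ is $C^1$, with $\nabla H=Q-x^*$ and $|\nabla H|\le L:=\operatorname{diam}X$.

*The dynamics.* Since $X-x^*\subset W$, we have $Q(y)=Q(Py)$. At a fully mixed equilibrium every player is indifferent among her actions, so $PM(t)x^*=0$. Thus $z=Py$ satisfies $x=Q(z)$ and

$$
\dot z=PM(t)\big(Q(z)-x^*\big)=S(t)\nabla H(z). \tag{2}
$$

Conversely, a solution $z$ of (2) starting at $Py(0)$ is the projection of the solution $y(t)=y(0)+\int_0^tM(s)Q(z(s))\,ds$ of (1). So uniqueness for (1) gives uniqueness for (2).

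*The measure.* For $z\ne0$, test the maximum defining $H$ with $x=x^*+rz/|z|$. This gives

$$
H(z)\ge r|z|-\max_Xh. \tag{3}
$$

Therefore $\mu=e^{-H}dz$ is a finite measure on $W$. It has the same null sets as Lebesgue measure.

### Step 2. The period map preserves $\mu$

Let $F:z(0)\mapsto z(T)$ be the period map of (2). Write $\rho=e^{-H}$ and $b=S(t)\nabla H$.

Suppose first that $H$ is smooth. We have $\rho b=-S(t)\nabla\rho$, so in orthonormal coordinates on $W$,

$$
\operatorname{div}(\rho b)=-\sum_{k,l}S_{kl}(t)\,\partial_k\partial_l\rho=0, \tag{4}
$$

because $S(t)$ is skew and the Hessian is symmetric.

We use a textbook fact about differential equations (see [14, Ch. 2]). Since $\nabla H$ is smooth and bounded and $S$ is locally integrable, the solution maps $\phi_t$ are diffeomorphisms of $W$. Their Jacobians $J_t=\det D\phi_t$ obey Liouville's formula $\dot J_t=(\operatorname{div}b)(t,\phi_t)\,J_t$. Consequently, for almost every $t$,

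$$
\frac d{dt}\big[\rho(\phi_t)J_t\big]=\operatorname{div}(\rho b)(t,\phi_t)\,J_t=0 .
$$

So $(\rho\circ F)\det DF=\rho$. By a change of variables,

$$
\int f(F(z))\,e^{-H(z)}dz=\int f(z)\,e^{-H(z)}dz\qquad\text{for all bounded continuous }f. \tag{5}
$$

This says that $F$ preserves $\mu$.

For general $H$, let $H_m$ be its convolution with a smooth probability density supported in the ball of radius $1/m$. Then $|H_m-H|\le L/m$, $|\nabla H_m|\le L$, and $\nabla H_m\to\nabla H$ locally uniformly. The solutions of $\dot z_m=S(t)\nabla H_m(z_m)$ from a fixed initial point satisfy $|\dot z_m|\le L\|S(t)\|$. By Arzelà–Ascoli, every subsequence has a further subsequence that converges locally uniformly, and its limit solves (2) in integral form. By uniqueness, the corresponding period maps $F_m$ converge pointwise to $F$, which is therefore Borel. Identity (5) holds for $(F_m,H_m)$. It passes to $(F,H)$ by dominated convergence, since $e^{-H_m}\le e^Le^{-H}$.

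### Step 3. Apply Poincaré's theorem

**Poincaré's theorem.** *If a Borel self-map $F$ of a separable metric space preserves a finite Borel measure, then almost every $z$ satisfies $F^{k_j}(z)\to z$ for some integers $k_j\to\infty$.*

Here is the standard proof. For an open set $U$, the sets $E_k=\bigcup_{j\ge k}F^{-j}U=F^{-k}E_0$ decrease and all have the same finite measure. So almost every point of $U\subset E_0$ lies in every $E_k$, and thus returns to $U$ infinitely often. Now let $U$ range over a countable base.

By periodicity, $z(kT)=F^k(z(0))$. Steps 1 and 2 therefore give a Lebesgue-null set $N\subset W$ such that, whenever $z(0)\notin N$, we have $z(k_jT)\to z(0)$ for some $k_j\to\infty$. Since $Q$ is continuous, $x(k_jT)\to x(0)$. The exceptional initial scores lie in $P^{-1}N=N+W^\perp$, which is null by Fubini's theorem. ∎

**Remark.** The score differences used in [1] are linear coordinates on $W$, so "almost every" has the same meaning here as in the proof there. If $Q$ is Lipschitz, as it is for the entropic and Euclidean regularizers, then the set $Q(N)$ of exceptional initial strategies is also null in $X$.

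## 4. Gradient descent-ascent

The companion theorem of [1] needs no measure theory. A classical compactness argument gives it for every initial point.

**Proposition.** *Let $A(t)$ be $T$-periodic and locally integrable. There are integers $k_j\to\infty$ such that every solution of $\dot x_1=A(t)x_2$, $\dot x_2=-A(t)^\top x_1$ satisfies $x(k_jT)\to x(0)$.*

*Proof.* The system is linear with a skew-symmetric matrix, so its period map is an orthogonal matrix $U$. By compactness, some subsequence $U^{n_j}$ converges. Thin it out so that $k_j=n_{j+1}-n_j\to\infty$. Then $\|U^{k_j}-I\|=\|U^{n_{j+1}}-U^{n_j}\|\to0$. ∎

## Appendix. Proof of part (b)

Without uniqueness there is no period map, so we take the limit in Step 2 on the space of paths. This device is familiar from the superposition principle [15, §8.2]. We use Prokhorov's theorem: a tight sequence of probability measures on a Polish space has a weakly convergent subsequence.

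Let $\Omega=C([0,\infty),W)$, with locally uniform convergence, and let $\sigma\omega=\omega(\cdot+T)$. Let $\nu_m$ and $\nu$ be the probability measures proportional to $e^{-H_m}dz$ and $e^{-H}dz$. Then $\nu_m\to\nu$ in total variation. Let $\mathbb P_m$ be the law of the solution of $\dot z=S(t)\nabla H_m(z)$ with initial law $\nu_m$. By periodicity and the smooth case of Step 2, $\mathbb P_m$ is $\sigma$-invariant.

The sets

$$
K_R=\Big\{\omega:\ |\omega(0)|\le R,\ \ |\omega(t)-\omega(s)|\le L\int_s^t\|S\|\ \text{ for all }s\le t\Big\}
$$

are compact, and $\inf_m\mathbb P_m(K_R)\to1$ as $R\to\infty$. So a subsequence of $\mathbb P_m$ converges weakly to some $\mathbb P$. Since $\sigma$ and evaluation at time $0$ are continuous, $\mathbb P$ is $\sigma$-invariant and has initial law $\nu$.

For fixed $t$, consider the bounded continuous function

$$
D_t(\omega)=\min\Big\{1,\ \Big|\omega(t)-\omega(0)-\int_0^tS(s)\nabla H(\omega(s))\,ds\Big|\Big\}.
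$$

For $\mathbb P_m$-almost every $\omega$, it is at most $\int_0^t\|S(s)\|\,|\nabla H_m-\nabla H|(\omega(s))\,ds$. This bound tends to zero uniformly on each $K_R$. Hence $\int D_t\,d\mathbb P=0$. Taking all rational $t$ shows that $\mathbb P$-almost every path solves (2).

By Poincaré's theorem for $(\Omega,\sigma,\mathbb P)$, almost every path also satisfies $\omega(k_jT)\to\omega(0)$ for some $k_j\to\infty$. By inner regularity, there is a countable union of compact sets that consists of such solutions and has probability one. Its initial points form a Borel set of full $\nu$-measure, and hence of full Lebesgue measure in $W$. By Step 1, these paths lift to recurrent solutions of (1) from almost every $y(0)$. ∎
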